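\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}

\title{Spectral Measures and Cyclotomy for Nimrep Graphs of Simple Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the spectral measures of nimrep graphs for every compact simple simply connected Lie group at every level, and decide which of them are cyclotomic. At the distinguished vertex of a braided subfactor this happens exactly in the simple current case and for the two graphs $E_6$ and $\mathcal{D}^{(6)\ast}$. For groups other than $SU(2)$ and $SU(3)$ the answer is obtained at every vertex of every nimrep, without any classification. We also allow arbitrary finite subgroups of the torus in the definition of cyclotomy, and find all quantum subgroups of $SU(N)$, for all $N$, which are cyclotomic in this weaker sense.
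\end{abstract}

\section{Introduction}

The spectral measures of the $ADE$ graphs were written as measures on the circle by Banica and Bisch \cite{BB}. For $A_l$, $D_l$ and $E_6$ they are \emph{cyclotomic}: they are linear combinations of uniform measures on groups of roots of unity, with density either $1$ or $2\,\mathrm{Im}(u)^2$. For $E_7$ and $E_8$ they are not, and further densities are needed \cite{Ba}. Evans and Pugh \cite{EP1} approached these measures through nimreps (non-negative integer matrix representations of the fusion rules), and so passed from $SU(2)$ to $SU(3)$. There the circle becomes a two-torus and the density becomes the square of a Jacobian $J$. They showed that the measures of $\mathcal{A}^{(n)}$ and $\mathcal{D}^{(3m)}$ are $J^2/24\pi^4$ times the uniform measure on a finite group, and that those of $\mathcal{E}^{(8)}$ and $\mathcal{E}_1^{(12)}$ are not cyclotomic. The remaining $SU(3)$ graphs were computed in \cite{EP2}, and graphs for $G_2$ and $Sp(2)$ in \cite{EPG,EPS}. These computations are in rank at most two and treat one graph at a time.

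In higher rank the graphs are not available for inspection. Module categories for $SU(N)$ have been classified for $N\leq 7$, and for any $N$ at large level, by Gannon and Edie-Michell \cite{Ga,EG}. There has been further progress in \cite{EK}, but we know of no classification for general rank and level. We show here that cyclotomy can be decided without one.

Let $G$ be a compact simple simply connected Lie group, with maximal torus $T$, Weyl group $W$ and Weyl denominator $\delta$. A vertex $a$ of a nimrep $\{\Delta_\lambda\}$ at level $k$ has a spectral measure $\varepsilon_a$ on $T$. Write $\mathrm{d}_X$ for the uniform probability measure on a finite set $X$. We call $\varepsilon_a$ cyclotomic if it lies in the linear span of the measures
\begin{equation}\label{eq:span}
\mathrm{d}_H, \qquad |\delta|^2\,\mathrm{d}_H,
\end{equation}
where $H$ runs over the $W$-invariant finite subgroups of $T$. For $SU(2)$ and $SU(3)$ this is the property examined in \cite{BB,EP1}. We call $a$ \emph{central} if $(\Delta_\lambda)_{aa}$ vanishes unless $\lambda$ is a simple current coming from the centre of $G$. The roots of the $\mathcal{A}$ graphs and of their orbifolds are central.

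At a central vertex, $\varepsilon_a$ is $|\delta|^2/|W|$ times the uniform measure on an explicit coset, and is cyclotomic (Theorem \ref{thm:orbifold}). Our main result is the converse. Unless $G=SU(2)$, or $G=SU(3)$ and $3\mid k$, \emph{the measure at a vertex of an arbitrary nimrep is cyclotomic only if that vertex is central} (Theorem \ref{thm:main}). Both exclusions are necessary. At the distinguished vertex of a braided subfactor we can remove them: for all $G$ and $k$, the only non-central cyclotomic cases are $E_6$ and $\mathcal{D}^{(6)\ast}$ (Theorem \ref{thm:distinguished}).

One may suspect that this rigidity reflects only the scarcity of $W$-invariant subgroups. We therefore call a measure \emph{weakly cyclotomic} if it lies in the span of (\ref{eq:span}) with $H$ running over all finite subgroups of $T$. For a quantum subgroup, weak cyclotomy still forces a simple current extension whenever the global index $\sum_\lambda d_\lambda^2$ has degree at least three over $\mathbb{Q}$ (Theorem \ref{thm:weak}). This covers all but finitely many pairs $(G,k)$ with $k\geq3$. For $SU(N)$ we obtain the complete list. The weakly cyclotomic exceptional quantum subgroups are exactly those with $N+k\in\{8,10,12\}$, apart from two at $N=k=6$ (Theorem \ref{thm:SUN}). For other groups, when the global index is quadratic, we give a criterion but not a list. We do not classify weakly cyclotomic measures beyond quantum subgroups.

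Section \ref{sec:measures} expresses the measures in terms of characters; the formulae for the weights there are standard in nimrep theory \cite{BPPZ,BEK}. Section \ref{sec:cyclotomic} proves the main result, Section \ref{sec:lowrank} treats $SU(2)$ and $SU(3)$, and Section \ref{sec:weak} treats weak cyclotomy. That last section uses the Galois symmetry of Coste and Gannon \cite{CG}, together with ideas on conjugates of dimensions due to Ostrik \cite{Os2} and to Gannon and Schopieray \cite{GS}.

\section{Spectral measures for a simple Lie group via nimreps}\label{sec:measures}

Normalize the invariant form on the Lie algebra $\mathfrak{t}$ of $T$ so that long roots have square length $2$. Let $Q^\vee\subset Q\subset P\subset\mathfrak{t}$ be the coroot, root and weight lattices. Then $T=\mathfrak{t}/Q^\vee$. We write $\exp x$ for the class of $x$, and $e^\lambda(\exp x)=e^{2\pi i(\lambda,x)}$. Let $\alpha_i$ be the simple roots, $\rho$ the Weyl vector, $\theta$ the highest root and $\theta_s$ the highest short root. In the simply laced case all roots count as short. The Weyl denominator is $\delta=\sum_{w\in W}\det(w)e^{w\rho}$, and $t\in T$ is \emph{singular} if $\delta(t)=0$ and \emph{regular} otherwise.

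Fix $k\geq1$ and put $n=k+h^\vee$. Let $P_k$ be the set of dominant weights with $(\lambda,\theta)\leq k$, and let
$$T_n=\exp(P/n),\qquad t_\mu=\exp((\mu+\rho)/n),\quad \mu\in P_k.$$
The group $W$ acts freely on the regular elements of $T_n$, and the $t_\mu$ represent the orbits. With $\chi_\lambda$ the irreducible characters of $G$, the formulae
\begin{equation}\label{eq:S}
S_{0\mu}=|\delta(t_\mu)|/|T_n|^{1/2},\qquad S_{\lambda\mu}=\chi_\lambda(t_\mu)S_{0\mu}
\end{equation}
define a symmetric unitary matrix, which is the Kac--Peterson matrix up to complex conjugation \cite[Chapter 13]{Kac}. The Verlinde algebra is the algebra of functions on $\{t_\mu\}$, with basis $\chi_\lambda$, $\lambda\in P_k$. Put $d_\lambda=\chi_\lambda(t_0)$, and let $\omega=\sum_\lambda d_\lambda^2=S_{00}^{-2}$ be the global index. The Perron--Frobenius theorem and the symmetry of $S$ give
\begin{equation}\label{eq:sym}
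|\chi_\lambda(t_\mu)|\leq d_\lambda,\qquad \chi_\lambda(t_\mu)/d_\lambda=\chi_\mu(t_\lambda)/d_\mu.
\end{equation}

A \emph{nimrep} is a unital representation $\chi_\lambda\mapsto\Delta_\lambda$ of the Verlinde algebra by non-negative integer matrices with $\Delta_{\overline\lambda}=\Delta_\lambda^T$. Thus $\Delta_\lambda=\sum_\mu\chi_\lambda(t_\mu)E_\mu$ for mutually orthogonal projections $E_\mu$. The $\mu$ with $E_\mu\neq0$ are the \emph{exponents}. For a vertex $a$ put
$$p_a(\mu)=(E_\mu)_{aa},\qquad m_\lambda=(\Delta_\lambda)_{aa},\qquad \Theta_a=\sum_{\lambda\in P_k}m_\lambda\chi_\lambda.$$
The \emph{spectral measure} $\varepsilon_a$ distributes the mass $p_a(\mu)$ uniformly over the orbit $Wt_\mu$. It is the unique $W$-invariant measure on $T$ whose image under the fundamental characters is the joint spectral measure at $a$ of the corresponding adjacency matrices. For a connected nimrep, $p_a(0)$ is the square of the normalized Perron--Frobenius weight of $a$.

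Since $S$ is unitary, $E_\mu=S_{0\mu}\sum_\lambda\overline{S_{\lambda\mu}}\Delta_\lambda$. Taking the diagonal entry at $a$, which is real, and using (\ref{eq:S}), we obtain:

\begin{proposition}\label{prop:formula}
For every vertex $a$ of a nimrep,
\begin{equation}\label{eq:formula}
p_a(\mu)=S_{0\mu}^2\,\Theta_a(t_\mu),\qquad \varepsilon_a=\frac{1}{|W|}\,\Theta_a\,|\delta|^2\,\mathrm{d}_{T_n}.
\end{equation}
\end{proposition}

\subsection{The $\mathcal{A}$ graphs and their orbifolds}

For $z$ in the centre $Z(G)\subset T_n$, let $J_z\in P_k$ be the weight for which $t_{J_z}$ is conjugate to $zt_0$. Then $d_{J_z}=|\delta(zt_0)/\delta(t_0)|=1$, and (\ref{eq:sym}) gives
\begin{equation}\label{eq:J}
\chi_{J_z}(t_\mu)=e^\mu(z).
\end{equation}
The $J_z$ are distinct, because $P_k$ meets every class of $P/Q$. The matrices $\Delta_{J_z}$ define an action of $Z(G)$ by permutations of the vertices.

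\begin{definition}
A vertex $a$ is \textbf{central} if $m_\lambda=0$ for every $\lambda\notin\{J_z: z\in Z(G)\}$.
\end{definition}

The vertex $0$ of the regular nimrep is central. So is the root of the orbifold graph defined by any algebra $\bigoplus_{z\in Z}J_z$, commutative or not.

Let $a$ be central with stabilizer $Z\subset Z(G)$, and let $Q_Z=\{\mu\in P: e^\mu|_Z=1\}$. By (\ref{eq:J}), $\Theta_a(t_\mu)$ equals $|Z|$ if $\mu\in Q_Z$ and $0$ otherwise. The set $X_Z=\exp((\rho+Q_Z)/n)$ is $W$-invariant, has $|T_n|/|Z|$ elements, and contains $t_\mu$ exactly when $\mu\in Q_Z$. Put $H=\exp(Q_Z/n)$ and $H'=\exp((Q_Z+\mathbb{Z}\rho)/n)$; these are $W$-invariant subgroups. Since $2\rho\in Q$, either $X_Z=H$, or $H$ has index two in $H'$ and $X_Z=H'\setminus H$. So (\ref{eq:formula}) gives the following.

\begin{theorem}\label{thm:orbifold}
The spectral measure at a central vertex with stabilizer $Z$ is
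$$\varepsilon_a=\frac{|\delta|^2}{|W|}\,\mathrm{d}_{X_Z},\qquad
\mathrm{d}_{X_Z}=\begin{cases}\mathrm{d}_H&\text{if }\rho\in Q_Z,\\ 2\mathrm{d}_{H'}-\mathrm{d}_H&\text{otherwise.}\end{cases}$$
In particular it is cyclotomic.
\end{theorem}

For $SU(3)$ we have $|\delta|^2/|W|=J^2/24\pi^4$, and the choices $Z=1$ and $Z=\mathbb{Z}_3$ recover the measures of $\mathcal{A}^{(n)}$ and $\mathcal{D}^{(3m)}$ in \cite{EP1}.

\subsection{Quantum subgroups}\label{sec:qs}

A \emph{quantum subgroup} is a connected \'etale algebra $A$ in the modular category of $G$ at level $k$; these describe local extensions, such as conformal embeddings. The simple $A$-modules are the vertices of a nimrep. The vertex $\ast=A$ has lowest Perron--Frobenius weight, $m_\lambda$ is the multiplicity of $\lambda$ in $A$, and $d:=\Theta_\ast(t_0)=\dim A$. We call $A$ a \emph{simple current extension} if $\ast$ is central, and \emph{exceptional} otherwise.

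We use the following facts from \cite{KO} (see also \cite{BEK}). The local $A$-modules $\tau$ form a modular category with positive dimensions and global index $\omega^e=\omega/d^2$. Its $S$-matrix $S^e$ satisfies $bS=S^eb$, where $b_{\tau\mu}$ is the multiplicity of $\mu$ in $\tau$. As $b_{0\lambda}=m_\lambda$, the row $\tau=0$ of this identity and (\ref{eq:formula}) give
\begin{equation}\label{eq:branch}
p_\ast(\mu)=S_{0\mu}\sum_\tau b_{\tau\mu}S^e_{0\tau}.
\end{equation}
So it is the first power of $|\delta|$ that appears naturally. For example, the measure of $\mathcal{E}^{(8)}$ is proportional to $|J|$ on its support.

\section{Cyclotomic measures for nimrep graphs}\label{sec:cyclotomic}

The \emph{type} of an element $t\in T$ of finite order is the subgroup generated by $Wt$. A $W$-invariant subgroup contains $t$ if and only if it contains the type of $t$. Hence a cyclotomic measure satisfies
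\begin{equation}\label{eq:fg}
\varepsilon(\{t\})=f(t)+g(t)\,|\delta(t)|^2,
\end{equation}
where $f(t)$ and $g(t)$ depend only on the type of $t$. We will first show that $f(t_0)=0$ for a spectral measure, by finding a singular element of the same type as $t_0$. The resulting constraint on $\Theta_a$ is then propagated along a fusion graph.

\subsection{Elements of the same type as $t_0$}

For $x\in P$ let $L(x)$ be the lattice generated by $Wx$, so that the type of $\exp(x/n)$ is $\exp(L(x)/n)$. We have $L(x)\subset Q+\mathbb{Z}x$, and $L(x)$ contains $x-s_ix=(x,\alpha_i^\vee)\alpha_i$. The short roots form one $W$-orbit and generate $Q$. Consequently:
\begin{itemize}
\item[$(\dagger)$] if $x\in\rho+Q$ has Dynkin label $1$ at some short simple root, then $L(x)=Q+\mathbb{Z}\rho$, and $\exp(x/n)$ has the same type as $t_0$.
\end{itemize}

\begin{lemma}\label{lem:type}
Let $G\neq SU(2)$, and if $G=SU(3)$ assume $3\nmid k$. Then some singular element has the same type as $t_0$. If $G\neq SU(3)$, then $\exp((\rho+\theta_s)/n)$ also has this type.
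\end{lemma}
\emph{Proof:}
The Dynkin labels of $\theta_s$ are $0$ or $1$. Unless $G$ is $SU(3)$ or $G_2$, the label at some short simple root is $0$: such a root is $\alpha_2$ for $A_l$ with $l\geq3$, $\alpha_l$ for $B_l$ with $l\geq2$, $\alpha_1$ for $C_l$ with $l\geq3$, and $\alpha_3$ for $F_4$, whilst in types $D$ and $E$ only one label is non-zero. So $(\dagger)$ applies to both $\rho\pm\theta_s$. As $\rho-\theta_s$ has a zero label, it gives a singular element.

For $G_2$ we have $P=Q$, and $\theta_s$ has label $1$ at the short simple root and $0$ at the long one. So $(\dagger)$ applies to $\theta_s$, which gives a singular element. The lattice $L(\rho+\theta_s)$ contains $2Q$ and the long roots. The long roots generate a sublattice of index $3$, so $L(\rho+\theta_s)=Q$.

For $SU(3)$ take $x=(3,0)$. Then $L(x)=3P$ has index $3$ in $Q=Q^\vee$. Since $3\nmid n$, we have $L(x)+nQ^\vee=Q=L(\rho)$.
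\hfill $\Box$

\subsection{The fusion graph of the highest short root}

Suppose that $\theta_s\in P_k$. The non-zero weights of $\chi_{\theta_s}$ are the short roots, each with multiplicity one. By the Kac--Walton formula \cite{Kac,Wa}, the product $\chi_{\theta_s}\chi_\nu$ is the sum over the weights $\beta$ of the terms $\nu+\beta$, reflected with signs into $P_k$. The terms with $\nu+\beta+\rho$ on a wall are discarded.

If $\nu+\beta+\rho$ lies strictly beyond a wall of the alcove, then $(\beta,\alpha_i^\vee)\leq-2$ or $(\beta,\theta^\vee)\geq2$. This forces $\beta=-\alpha_i$ with $(\nu,\alpha_i)=0$, or $\beta=\theta$ with $(\nu,\theta)=k$. In either case $\nu+\beta+\rho$ is the reflection of $\nu+\rho$ in that wall, so the term contributes $-\chi_\nu$. Therefore
\begin{equation}\label{eq:KW}
N_{\theta_s,\nu}^{\nu+\alpha}=1\quad\text{whenever $\alpha$ is a short root and $\nu,\nu+\alpha\in P_k$.}
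\end{equation}
For $SU(3)$ the same computation shows that $N_{\theta,\nu}^{\nu}$ is $2$ minus the number of zeros among $\nu_1$, $\nu_2$, $k-\nu_1-\nu_2$.

The next lemma is in the spirit of Stembridge's description of the dominance order \cite{St}.

\begin{lemma}\label{lem:descent}
If $0\neq\nu\in P_k\cap Q$, then $\nu-\alpha\in P_k$ for some short positive root $\alpha$.
\end{lemma}
\emph{Proof:}
Among the short positive roots maximizing $(\nu,\alpha)$, choose $\alpha$ of least height. Since $(\alpha,\theta)\geq0$, we need only show that $\nu-\alpha$ is dominant. Suppose instead that $(\alpha,\alpha_i^\vee)>(\nu,\alpha_i^\vee)\geq0$ for some $i$.

If $\alpha\neq\alpha_i$, then $(\alpha,\alpha_i^\vee)=1$ and $(\nu,\alpha_i)=0$. So $s_i\alpha=\alpha-\alpha_i$ is a maximizer of smaller height, a contradiction. If $\alpha=\alpha_i$, then $(\nu,\theta_s^\vee)=(\nu,\alpha^\vee)\leq1$. As $\theta_s^\vee$ is the highest coroot, $\nu$ is then minuscule, which is impossible for a non-zero element of $Q$.
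\hfill $\Box$

\medskip

For $\lambda\in P_k$ let
$$C_\lambda=\{\nu\in P_k:\chi_\nu(t_\lambda)=d_\nu\}=\{\nu\in P_k:\chi_\lambda(t_\nu)=d_\lambda\}.$$
The two descriptions agree by (\ref{eq:sym}). If $\nu,\nu'\in C_\lambda$, then $\sum_\mu N_{\nu\nu'}^\mu\chi_\mu(t_\lambda)=\sum_\mu N_{\nu\nu'}^\mu d_\mu$. By (\ref{eq:sym}), every constituent $\mu$ of $\nu\otimes\nu'$ then lies in $C_\lambda$.

\begin{lemma}\label{lem:centralizer}
If $\theta_s\in C_\lambda$, then $\lambda=J_z$ for some $z\in Z(G)$.
\end{lemma}
\emph{Proof:}
Lemma \ref{lem:descent}, equation (\ref{eq:KW}) and induction on height give $P_k\cap Q\subset C_\lambda$. By unitarity of $S$ and (\ref{eq:J}),
\begin{equation}\label{eq:orth}
\#\{z:J_z=\lambda\}=\sum_{z}\sum_{\nu}\overline{S_{J_z\nu}}\,S_{\lambda\nu}=|Z(G)|\sum_{\nu\in P_k\cap Q}S_{0\nu}S_{\lambda\nu}.
\end{equation}
In the last sum $S_{\lambda\nu}=d_\lambda S_{0\nu}$, so it is positive.
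\hfill $\Box$

\subsection{Arbitrary vertices of arbitrary nimreps}

\begin{theorem}\label{thm:main}
Let $G\neq SU(2)$, and if $G=SU(3)$ assume $3\nmid k$. The spectral measure at a vertex $a$ of a level $k$ nimrep is cyclotomic if and only if $a$ is central. It is then the measure of Theorem \ref{thm:orbifold}.
\end{theorem}
\emph{Proof:}
One direction is Theorem \ref{thm:orbifold}. If $\theta_s\notin P_k$, then $G$ is simply laced and $k=1$. In that case every weight in $P_k$ is some $J_z$, and there is nothing to prove. So let $\theta_s\in P_k$, and let $\varepsilon_a$ be cyclotomic.

By (\ref{eq:formula}), $\varepsilon_a$ has no mass at singular elements. Evaluating (\ref{eq:fg}) at the singular element of Lemma \ref{lem:type} gives $f(t_0)=0$. Comparing (\ref{eq:fg}) with (\ref{eq:formula}), we find that whenever $t_\nu$ has the same type as $t_0$,
$$\sum_\lambda m_\lambda\chi_\lambda(t_\nu)=\Theta_a(t_\nu)=\Theta_a(t_0)=\sum_\lambda m_\lambda d_\lambda.$$
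Fix $\lambda$ with $m_\lambda>0$. By (\ref{eq:sym}), every such $\nu$ lies in $C_\lambda$.

If $G\neq SU(3)$, Lemma \ref{lem:type} now gives $\theta_s\in C_\lambda$. For $SU(3)$ at level $2$, the element $t_\theta=t_0^2$ has the same type as $t_0$, which has order $5$, so again $\theta\in C_\lambda$. For $SU(3)$ at level $k\geq4$, $(\dagger)$ gives $(3,0),(0,3)\in C_\lambda$. Their product contains $\theta$, because $N_{\theta,(3,0)}^{(3,0)}=1$, so $\theta\in C_\lambda$ here too. In every case Lemma \ref{lem:centralizer} shows that $\lambda$ is some $J_z$.
\hfill $\Box$

\subsection{Weakly cyclotomic measures}\label{sec:galois}

Let $\mathbb{F}$ be a cyclotomic field containing the values of all $e^\lambda$ on $T_n$ and the entries of the $S$-matrices under discussion. Suppose that $\sigma\in\mathrm{Gal}(\mathbb{F}/\mathbb{Q})$ raises roots of unity to the power $\ell$. Define $\mu^\sigma$ by requiring $t_{\mu^\sigma}$ to be conjugate to $t_\mu^\ell$. The functions $\chi_\lambda$ and $|\delta|^2$ are integer combinations of the $e^\nu$, so
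\begin{equation}\label{eq:galois}
\sigma(\chi_\lambda(t_\mu))=\chi_\lambda(t_{\mu^\sigma}),\qquad \sigma(S_{0\mu}^2)=S_{0\mu^\sigma}^2,\qquad \sigma(p_a(\mu))=p_a(\mu^\sigma).
\end{equation}

\begin{lemma}\label{lem:weak}
The measure $\varepsilon_a$ is weakly cyclotomic if and only if $p_a(\mu)\in\mathbb{Q}+\mathbb{Q}S_{0\mu}^2$ for all $\mu\in P_k$.
\end{lemma}
\emph{Proof:}
By M\"obius inversion, the indicator functions of finite subgroups span the same space as the indicator functions of the sets of generators of finite cyclic subgroups. So weak cyclotomy means that (\ref{eq:fg}) holds with $f$ and $g$ constant on each such set. Put $u=p_a(\mu)$ and $y=S_{0\mu}^2$. By (\ref{eq:galois}), the condition is that for each $\mu$ there exist $f,g\in\mathbb{C}$ with $\sigma(u)=f+g\,\sigma(y)$ for all $\sigma$.

This certainly holds if $u\in\mathbb{Q}+\mathbb{Q}y$. Conversely, suppose that it holds. If $y$ is rational, then $u$ is Galois invariant and so rational. Otherwise $g=(u-\sigma u)/(y-\sigma y)$ for any $\sigma$ moving $y$. The same equations then show that $g$ and $f=u-gy$ are Galois invariant.
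\hfill $\Box$

\section{$SU(2)$ and $SU(3)$ Cases}\label{sec:lowrank}

We now restrict to the nimreps of indecomposable module categories, which include those of braided subfactors, and to a vertex $\ast$ of lowest Perron--Frobenius weight.

For $SU(2)$ these nimreps are the $ADE$ graphs \cite{Os1}, and $\ast$ is central for $A_l$ and $D_l$. By \cite{BB} the measure of $E_6$ is cyclotomic, and those of $E_7$ and $E_8$ are not. Only subgroups containing $-1$ are used in \cite{BB}. This makes no difference, since the measures are invariant under $u\mapsto-u$, and averaging over this symmetry replaces $\mathrm{d}_H$ by $\mathrm{d}_{\pm H}$.

For the rest of this section let $G=SU(3)$ and $3\mid k$. By the classification of module categories \cite{EP4,EG}, the graphs are
$$\mathcal{A}^{(n)},\quad \mathcal{D}^{(n)},\quad \mathcal{A}^{(n)\ast},\quad \mathcal{D}^{(n)\ast},\quad \mathcal{E}_i^{(12)}\ (i=1,2,4,5),\quad \mathcal{E}^{(24)}.$$
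Their exponents are the diagonal terms of the corresponding modular invariants, listed in \cite{EP3,EP2}. Write $\mathrm{d}^{[p]}$ and $\mathrm{d}^{(p)}$ for the uniform measures on $\exp(Q/p)$ and $\exp(P/p)$, and put $y(\mu)=|\delta(t_\mu)|^2$. Explicitly,
$$y(\mu)=64\sin^2\frac{(\mu_1+1)\pi}{n}\,\sin^2\frac{(\mu_2+1)\pi}{n}\,\sin^2\frac{(\mu_1+\mu_2+2)\pi}{n}.$$
Let $U$ be the set of $\mu\in P_k$ for which $t_\mu$ has the same type as $t_0$. By $(\dagger)$ it contains every $(3j,0)\in P_k$. For $n=12$ it also contains $(4,4)$, since $t_{(4,4)}=t_0^5$. If $\varepsilon_\ast$ is cyclotomic, then by (\ref{eq:fg}) there are constants $F,g$ with
\begin{equation}\label{eq:affine}
3n^2p_\ast(\mu)=\Theta_\ast(t_\mu)\,y(\mu)=F+g\,y(\mu),\qquad\mu\in U.
\end{equation}
Taking real parts, we may assume $F$ and $g$ are real.

\subsection{Graphs $\mathcal{A}^{(n)}$, $\mathcal{D}^{(n)}$, $\mathcal{A}^{(n)\ast}$}

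For $\mathcal{A}^{(n)}$ we have $\Theta_\ast(t_0)=1$, so $\ast$ is central. For $\mathcal{D}^{(n)}$ all exponents lie in $Q$, so $Z(G)$ fixes every vertex. As $\Theta_\ast(t_0)=3$, the vertex $\ast$ is again central. For $\mathcal{A}^{(n)\ast}$ the weight $(k,0)\in U$ is not an exponent, although $y(k,0)=y(0)$ and $p_\ast(0)>0$. So (\ref{eq:affine}) fails.

\medskip
\noindent\emph{Remark:}
Theorem \ref{thm:main} is false for $SU(3)$ at every level divisible by $3$. The middle vertex $a=(k/3,k/3)$ of $\mathcal{A}^{(n)}$ has $m_\theta=2$, so it is not central. The Weyl character formula gives $p_a(\mu)=|S_{a\mu}|^2=|\delta(t_\mu^{n/3})|^2/3n^2$. The numerator is $27$ if $\mu+\rho\in Q\setminus3P$, and $0$ otherwise. Hence $\varepsilon_a=(3\mathrm{d}^{[n]}-\mathrm{d}^{(n/3)})/2$ is cyclotomic.

\subsection{Graphs $\mathcal{D}^{(n)\ast}$ for $n\geq12$, $\mathcal{E}_1^{(12)}$, $\mathcal{E}_2^{(12)}$, $\mathcal{E}_4^{(12)}$, $\mathcal{E}^{(24)}$}

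None of these graphs has $(3,0)$ as an exponent. If (\ref{eq:affine}) held, the function $F+gy$ would be positive at $y(0)$ and zero at $y(3,0)>y(0)$. It would therefore be negative at every larger value of $y$.

For $n=12$ we have $y(4,4)=7+4\sqrt3>3=y(3,0)$. For $n\geq15$ we have $y(6,0)>y(3,0)$, because this inequality reduces to $\cos(9\pi/n)>\cos(15\pi/n)$. In both cases some $p_\ast(\mu)$ would be negative. So none of these measures is cyclotomic.

\subsection{Graphs $\mathcal{D}^{(6)\ast}$, $\mathcal{D}^{(9)\ast}$}

The graph $\mathcal{D}^{(n)\ast}$ is the three-fold unfolding of $\mathcal{A}^{(n)\ast}$, whose eigenvectors are recalled in \cite[Section 7.3]{EP1}. At a vertex lying over the vertex $c$ of $\mathcal{A}^{(n)\ast}$, where $1\leq c<n/2$, each of the three exponents $J_z\otimes(j,j)$ receives the mass $\frac{4}{3n}\sin^2(2\pi c(j+1)/n)$.

For $n=6$ this gives mass $1/6$ to each of $(0,0)$, $(3,0)$, $(0,3)$ and mass $1/2$ to $(1,1)$. Thus
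$$\varepsilon_\ast=\mathrm{d}^{[6]}+\tfrac12\,\mathrm{d}^{[3]}-\tfrac13\,\mathrm{d}^{(2)}-\tfrac16\,\mathrm{d}^{(1)}$$
is cyclotomic. The vertex is not central, since $\Theta_\ast(t_0)=\omega/6=6>3$.

For $n=9$ the lowest weight is $p_\ast(0)=\xi/27$, where $\xi=4\sin^2(\pi/9)$ has minimal polynomial $\xi^3-6\xi^2+9\xi-3$. On the other hand $y(0)=\xi^3(4-\xi)=-3\xi^2+15\xi-6$. So $p_\ast(0)\notin\mathbb{Q}+\mathbb{Q}y(0)$, and by Lemma \ref{lem:weak} the measure is not even weakly cyclotomic.

\subsection{Graph $\mathcal{E}_5^{(12)}$}

The dual canonical endomorphism at the distinguished vertex is $(0,0)\oplus(9,0)\oplus(0,9)\oplus(3,3)$ \cite{EP3}. So $\Theta_\ast(t_0)=12+6\sqrt3$ at any vertex of lowest weight. Since $y(0)=7-4\sqrt3$, the left side of (\ref{eq:affine}) at $\mu=0$ is $12-6\sqrt3$. At $\mu=(4,4)$ both numbers are replaced by their conjugates. Hence (\ref{eq:affine}) would force $F=g=3/2$. As $y(3,0)=3$, this would give $\Theta_\ast(t_{(3,0)})=2$.

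All exponents lie in $Q$, so $\Delta_{J_z}=1$ and $m_\lambda$ is constant on the orbits of $Z(G)$ in $P_9$. By (\ref{eq:J}), so is $\chi_\lambda(t_{(3,0)})$. Every orbit has three elements except $\{(3,3)\}$, and $\chi_{(3,3)}(t_{(3,0)})=3$. So $\Theta_\ast(t_{(3,0)})/3$ is an algebraic integer, which is a contradiction.

\medskip

Together with Theorems \ref{thm:orbifold} and \ref{thm:main}, these cases prove:

\begin{theorem}\label{thm:distinguished}
Let $G$ and $k$ be arbitrary, and let $\ast$ be a vertex of lowest Perron--Frobenius weight in the nimrep of an indecomposable module category. Then $\varepsilon_\ast$ is cyclotomic if and only if $\ast$ is central, or the graph is $E_6$ for $SU(2)_{10}$, or the graph is $\mathcal{D}^{(6)\ast}$ for $SU(3)_3$.
\end{theorem}

As $SU(3)_3$ has no exceptional quantum subgroup \cite{Ga}, we deduce:

\begin{corollary}
Among all exceptional quantum subgroups of all simple Lie groups, only $E_6$ has a cyclotomic spectral measure.
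\end{corollary}

\section{Weakly cyclotomic measures for quantum subgroups}\label{sec:weak}

Let $A$ be a quantum subgroup, with the notation of Sections \ref{sec:qs} and \ref{sec:galois}. Write $p=p_\ast$ and $r=[\mathbb{Q}(\omega):\mathbb{Q}]$.

\subsection{Conjugates of the index}

The Galois symmetry of a modular $S$-matrix \cite{CG} states that $\sigma(S_{0\mu})=\pm S_{0^\sigma\mu}$ for some simple object $0^\sigma$. It has two consequences:
\begin{itemize}
\item[(a)] The ratio $\omega/\sigma(\omega)=d_{0^\sigma}^2$ is an algebraic integer, and is at least $1$. Having norm $1$, it is a unit.
\item[(b)] If $\sigma$ fixes $\omega$, then $0^\sigma$ is invertible, so $\sigma$ fixes every $S_{0\mu}^2$.
\end{itemize}
The same statements hold for $\omega^e$ and $S^e$. Since $d^2=\omega/\omega^e$, it follows that $\sigma(d)/d$ is an algebraic integer; this is the $d$-number property of \cite{Os2}. Also $\sigma(d)=\Theta_\ast(t_{0^\sigma})$, so (\ref{eq:sym}) and (\ref{eq:formula}) give
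\begin{equation}\label{eq:dconj}
0<\sigma(d)\leq d.
\end{equation}

\begin{lemma}\label{lem:norm}
If $r\geq3$ and $d=g+f\omega$ with $f,g\in\mathbb{Q}$, then $f=0$.
\end{lemma}
\emph{Proof:}
Suppose $f\neq0$. Let $\omega=\omega_1>\omega_2>\dots>\omega_r>0$ be the conjugates of $\omega$. The corresponding conjugates of $d$ are $g+f\omega_i$. By (\ref{eq:dconj}) they are positive, and $f>0$. Applying (a) to $\omega^e$ gives
$$\frac{\omega_2}{(g+f\omega_2)^2}\leq\frac{\omega_1}{(g+f\omega_1)^2},$$
which rearranges to $g\geq f\sqrt{\omega_1\omega_2}$. So the numbers $v_i=f\omega_i/g$ satisfy
$$v_1>v_2>\dots>v_r>0,\qquad v_1v_2\leq1,\qquad v_2<1.$$

The field $\mathbb{Q}(\omega)$ is abelian over $\mathbb{Q}$. A non-trivial automorphism $\sigma$ of it therefore acts on the $v_i$ by a permutation $\pi$ without fixed points. The number
$$\frac{\sigma(d)}{d}-1=\frac{v_{\pi(1)}-v_1}{1+v_1}$$
is a non-zero algebraic integer, and its norm is $\prod_i(v_{\pi(i)}-v_i)/(1+v_i)$. Exactly two of the numerators involve $v_1$, and they are smaller than $v_1$ in modulus. The other $r-2\geq1$ numerators are smaller than $v_2<1$ in modulus. So the norm has modulus less than
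$$\frac{v_1^2v_2}{1+v_1}\leq\frac{v_1}{1+v_1}<1,$$
which is impossible.
\hfill $\Box$

\medskip

We will use Sawin's classification of fusion subcategories \cite[Theorem 1]{Sa} in the following form. A fusion subcategory either consists of weights $J_z$ or contains $P_k\cap Q$, except possibly when $k=2$ and $G$ is of type $B$, $D$, $E_7$ or $E_8$. In those excluded cases $r\leq2$ \cite{GS}.

\begin{lemma}\label{lem:rational}
Suppose that $r\geq2$ and that $(G,k)$ is not one of Sawin's excluded cases. If $d\in\mathbb{Q}$, then $A$ is a simple current extension.
\end{lemma}
\emph{Proof:}
We have $|\sigma(d_\lambda)|\leq d_\lambda$ for all $\sigma$. So if a sum of weights has rational dimension, then so has each summand, as observed in \cite{GS}. Thus the weights of rational dimension form a fusion subcategory containing $A$. If it contained $P_k\cap Q$, then (\ref{eq:orth}) with $\lambda=0$ would make $\omega=|Z(G)|\sum_{\nu\in P_k\cap Q}d_\nu^2$ rational. So it consists of weights $J_z$.
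\hfill $\Box$

\begin{lemma}\label{lem:field}
If $\sigma$ fixes $\omega^e$ and $S_{0\mu}^2$, then it fixes $p(\mu)$. Moreover, $S_{0\mu}^2$ and $p(\mu)$ lie in $\mathbb{Q}(\omega)$ for all $\mu$.
\end{lemma}
\emph{Proof:}
By (b), $\sigma$ changes $S_{0\mu}$ and each $S^e_{0\tau}$ at most by a sign. So (\ref{eq:branch}) gives $p(\mu^\sigma)=\sigma(p(\mu))\leq p(\mu)$. The hypothesis also holds for $\mu^\sigma$. Repeating the inequality around the finite orbit of $\mu$ gives equality.

Now let $\sigma$ fix $\omega$. Then $\sigma(\omega^e)=\omega/\sigma(d)^2\geq\omega^e$ by (\ref{eq:dconj}), so $\sigma$ fixes $\omega^e$ by (a). By (b) it fixes every $S_{0\mu}^2$, and hence every $p(\mu)$.
\hfill $\Box$

\begin{theorem}\label{thm:weak}
Let $A$ be a quantum subgroup of $G$ at level $k$, and let $r=[\mathbb{Q}(\omega):\mathbb{Q}]$.
\begin{itemize}
\item[(i)] If $r\geq3$, then $\varepsilon_\ast$ is weakly cyclotomic if and only if $A$ is a simple current extension.
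\item[(ii)] If $r=2$, then $\varepsilon_\ast$ is weakly cyclotomic if and only if $p(\mu)$ is rational whenever $S_{0\mu}^2$ is rational. This holds in particular if $\omega^e\in\mathbb{Q}$.
\item[(iii)] If $r=1$, then $\varepsilon_\ast$ is weakly cyclotomic.
\end{itemize}
\end{theorem}
\emph{Proof:}
For (i), suppose that $\varepsilon_\ast$ is weakly cyclotomic. We have $p(0)=d/\omega$ and $S_{00}^2=1/\omega$, so Lemma \ref{lem:weak} gives $d\in\mathbb{Q}+\mathbb{Q}\omega$. By Lemma \ref{lem:norm}, $d$ is rational, and Lemma \ref{lem:rational} applies. The converse is Theorem \ref{thm:orbifold}.

Parts (ii) and (iii) follow from Lemmas \ref{lem:weak} and \ref{lem:field}. For (ii), note that $\mathbb{Q}+\mathbb{Q}S_{0\mu}^2=\mathbb{Q}(\omega)$ whenever $S_{0\mu}^2$ is irrational.
\hfill $\Box$

\medskip

The fields $\mathbb{Q}(\omega)$ are listed in \cite[Figure 1]{GS}. That list shows that $r\geq3$ for all but finitely many pairs $(G,k)$ with $k\geq3$.

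\subsection{$SU(N)$ Case}

At level $1$ every quantum subgroup of $SU(N)$ is a simple current extension. For $k\geq2$ we have $\mathbb{Q}(\omega)=\mathbb{Q}(\cos(2\pi/n))$ with $n=N+k$ \cite{GS}. So $r\geq3$ unless $n\in\{4,5,6,8,10,12\}$. By \cite[Table 2.1]{Ga}, which covers $N\leq5$, there are no exceptional quantum subgroups with $n\leq6$. It remains to consider an exceptional $A$ with $n\in\{8,10,12\}$. Here $r=2$, and $d$ is irrational by Lemma \ref{lem:rational}.

\medskip
\noindent\emph{The case $N\leq5$.}
By the same table, $A$ is one of nine conformal embeddings. The larger algebra has level $1$ and type $C_2$, $E_6$, $A_l$, $B_l$ or $D_l$. In each case $\omega^e$ is an integer, so Theorem \ref{thm:weak}(ii) applies.

\medskip
\noindent\emph{The case $k\leq5$.}
Let $A_0$ be the part of $A$ supported on $Q$, which is again a quantum subgroup. The $A$-module $J_z\otimes A$ is simple of dimension one. So (\ref{eq:branch}) shows that $\Theta_\ast(t_{J_z})$ is $d$ or $0$, according as this module is local or not. Hence $\dim A_0=N^{-1}\sum_z\Theta_\ast(zt_0)$ is a non-zero rational multiple of $d$.

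Level-rank duality \cite{OS} is a braid-reversing equivalence between the subcategories supported on $Q$ for $SU(N)_k$ and for $SU(k)_N$. In particular the two global indices have ratio $N/k$. The duality carries $A_0$ to a quantum subgroup of $SU(k)_N$ of the same dimension, which is irrational, so this quantum subgroup is exceptional. By the previous case $\omega/(\dim A_0)^2$ is rational. So $\omega^e$ is rational, and Theorem \ref{thm:weak}(ii) applies again.

\medskip
\noindent\emph{The case $N=k=6$.}
There are four exceptional quantum subgroups \cite{EG}:
\begin{itemize}
\item the conformal embedding into $\mathfrak{so}_{35}$;
\item the conformal embedding $A_{\mathfrak{sp}}$ into $\mathfrak{sp}_{20}$;
\item the image $A_{\mathfrak{sp}}^{\mathrm{tr}}$ of $A_{\mathfrak{sp}}$ under level-rank duality;
\item the extension of $A_{\mathfrak{sp}}$ by the algebra $0\oplus\Lambda_6$ of $\mathfrak{sp}_{20}$ at level $1$.
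\end{itemize}
The first and the last have $\omega^e=4$, so they are weakly cyclotomic.

For $A_{\mathfrak{sp}}$ we have $\omega^e=24(2+\sqrt3)$. Take $\mu=(0,0,2,0,0)$, which has conformal weight $1$. The adjoint representation of $\mathfrak{sp}_{20}$ is $\mathrm{Sym}^2(\Lambda^3\mathbb{C}^6)$, which is the sum of $\mu$ and the adjoint representation of $SU(6)$. So $b_{0\mu}=1$. The other level $1$ weights $\Lambda_j$ have conformal weights $j(22-j)/48$, $1\leq j\leq10$. None of these differs from $1$ by a non-positive integer, so $b_{\Lambda_j\mu}=0$. By (\ref{eq:branch}), $p(\mu)^2=S_{0\mu}^2/\omega^e$.

Up to a scalar, the eigenvalues of $t_\mu$ are $e^{2\pi ij/12}$ for $j=0,1,2,5,6,7$. Therefore
$$|\delta(t_\mu)|^2=(2-\sqrt3)^4(2+\sqrt3)^4\cdot2\cdot3^2\cdot4^2=288.$$
So $S_{0\mu}^2$ is rational whilst $p(\mu)$ is not, and $A_{\mathfrak{sp}}$ is not weakly cyclotomic.

Both $A_{\mathfrak{sp}}$ and $\mu$ are supported on $Q$. Level-rank duality preserves $S_{0\mu}$ and the real number $p(\mu)=S_{0\mu}\sum_\lambda m_\lambda S_{\lambda\mu}$. So $A_{\mathfrak{sp}}^{\mathrm{tr}}$ is not weakly cyclotomic either. We have proved:

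\begin{theorem}\label{thm:SUN}
Let $N\geq2$ and $k\geq1$. A quantum subgroup $A$ of $SU(N)$ at level $k$ has weakly cyclotomic spectral measure if and only if either
\begin{itemize}
\item[(i)] $A$ is a simple current extension, or
\item[(ii)] $N+k\in\{8,10,12\}$, and $A$ is neither $A_{\mathfrak{sp}}$ nor $A_{\mathfrak{sp}}^{\mathrm{tr}}$ at $N=k=6$.
\end{itemize}
\end{theorem}

In particular the graphs $\mathcal{E}^{(8)}$ and $\mathcal{E}_1^{(12)}$, shown in \cite{EP1} not to be cyclotomic, are both weakly cyclotomic, whereas $\mathcal{E}^{(24)}$ is not.

\end{document}
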